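\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Card}{Card}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Speed of biased random walks on Cayley graphs]
{Biased random walks on Cayley graphs whose speed vanishes or does not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
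On a Cayley graph, the random walk with a bias $\lambda$ towards the
identity is transient when $\lambda$ is smaller than the growth rate.
Lyons, Pemantle and Peres asked whether, for $\lambda>1$ in this range,
its speed exists and is positive. We show that both assertions can fail,
by sorting group elements according to a level and a type. On a
lamplighter group, the walk stays within logarithmic distance of the
identity for a whole interval of biases. On the product of a lamplighter
group and a free group, it escapes linearly but has no speed.
\end{abstract}

\maketitle

\section{Main criterion}

Consider a group $\Gamma$ with a finite symmetric generating set $S$ not
containing the identity $e$. Write $\abs{x}$ for the word length and
$\gr=\lim \Card\{x : \abs{x}=n\}^{1/n}$ for the growth rate. Given
$\lambda\geq 1$, the \emph{$\lambda$-biased random walk}
$X_0=e,X_1,\dotsc$ jumps from $x$ to a neighbor $y$ with probability
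proportional to $\lambda$ if $\abs{y}<\abs{x}$, and to $1$ otherwise. Its
\emph{speed} is $\lim \abs{X_n}/n$, if this limit exists. For
$\lambda=1$, the speed exists by subadditivity, but it may vanish even
though $\gr>1$.

Lyons~\cite{lyons} proved that the walk is transient for $\lambda<\gr$
and recurrent for $\lambda>\gr$. Lyons, Pemantle and Peres~\cite{lpp}
then found that, on the lamplighter group $(\Z/2)\wr\Z$ with its usual
generators, the speed is positive for every $1<\lambda<\gr$, although it
is zero for $\lambda=1$. This led them to a general question
(see~\cite{lpp, lpp_problems}): on an arbitrary Cayley graph, for
$1<\lambda<\gr$, must the speed exist and be positive? We answer both
halves of this question in the negative.

\begin{thm}
\label{thm:zero}
The group $(\Z/7)\wr\Z$ has a Cayley graph of degree $6$, with
$\gr=3.355\dotsc$, on which almost surely
\begin{equation*}
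\abs{X_n}=O(\log n) \quad\text{if } 1<\lambda<4/3, \qquad
\liminf \abs{X_n}/n>0 \quad\text{if } 4/3<\lambda<\gr.
\end{equation*}
\end{thm}

\begin{thm}
\label{thm:nospeed}
The group $\Fbb_2\times((\Z/2)\wr\Z)$ has a Cayley graph of degree $9$,
with $\gr=3$, on which the walk with bias $\lambda=2$ satisfies almost
surely
\begin{equation*}
\liminf \frac{\abs{X_n}}{n}=\frac{3}{34}
<\frac{4}{45}=\limsup \frac{\abs{X_n}}{n}.
\end{equation*}
\end{thm}

The logarithmic regime is not confined to small biases. We will see in
Section~\ref{sec:applications} that it can contain $(1,\gr-3)$ with $\gr$
arbitrarily large, that it occurs in nonamenable groups, and that it can
alternate any number of times with the linear regime. Since~\cite{lpp},
the walk has been studied on other lamplighter graphs by
Revelle~\cite{revelle}, and its spectral radius has been investigated
in~\cite{sssw}. We know of no earlier counterexample to either half of
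the question.

\medskip

The test function in the proof of Theorem~\ref{thm:criterion} is modeled on
Gou\"ezel's lower bound for the spectral radius of
surface groups~\cite{gouezel}. He sorts the points of the group into large
classes, indexed by a level and a type, and tests the Markov operator on
functions that are constant on each class. This amounts to replacing the
walk with a walk on the classes, whose transitions are averaged according
to the sizes of the classes. We use similar classes for the biased walk, but our
level is the position of the lamplighter instead of the distance to $e$.
For Theorem~\ref{thm:zero}, we arrange that the averaged walk drifts
towards $0$, and we show that the true walk follows it. For
Theorem~\ref{thm:nospeed}, the averaging is exact, and we arrange that the
averaged walk has two different null recurrent ends.

It will be convenient to use also the continuous time walk $X(t)$, which
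jumps to each neighbor at rate $\lambda$ or $1$ according to the above
rule. Its successive positions are the $X_n$, and it is reversible for the
measure $w(x)=\lambda^{-\abs{x}}$. Let
\begin{equation*}
\norm{u}^2=\sum_x w(x)u(x)^2,\qquad
\boE(u)=\sum_{\{x,y\}\text{ edge}}
\lambda^{-\min(\abs{x},\abs{y})}(u(x)-u(y))^2.
\end{equation*}
The walk $X_n$ is reversible for $\pi=wR$, where
$R(x)\in[\abs{S},\lambda\abs{S}]$ is the total jump rate at $x$. Its
spectral radius $\rho$ is the norm of its Markov operator on
$\ell^2(\pi)$. By~\cite[Section 10]{woess}, one has $\rho<1$ if and only if
$\norm{u}^2\leq C\boE(u)$ for some $C$ and all finitely supported $u$. As
$\pi(x)\leq\pi(e)$, we have $\Pbb(X_n=x)\leq\rho^n$, and therefore
$\Pbb(\abs{X_n}\leq\epsilon n)\leq(\abs{S}+1)^{\epsilon n}\rho^n$. The
Borel--Cantelli lemma gives
\begin{equation}
\label{eq:rho_speed}
\rho<1 \quad\Longrightarrow\quad \liminf\abs{X_n}/n>0
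\text{ almost surely.}
\end{equation}

The free group $\Fbb_2$ shows the method in its simplest form. The classes
are the spheres, and the $n$-th one has $w$-measure proportional to
$(3/\lambda)^n$. Away from $0$, the level increases at rate $3$ and
decreases at rate $\lambda$. Thus, the walk moves in the direction where
the classes get heavier, and its speed is $(3-\lambda)/(3+\lambda)$ for
$\lambda<3$. We look for a graph where the classes get lighter as the
lamplighter moves away from $0$, although $\lambda<\gr$.

\medskip

Let $H$ be a nontrivial finite abelian group, and let $A$ be a subset of
cardinality $d$ such that $A-A$ generates $H$. The elements of
$\Gamma=H\wr\Z$ are the pairs $(f,m)$, where $m\in\Z$ is the position of
the lamplighter and $f:\Z\to H$ is finitely supported. The product is
$(f,m)(f',m')=(f+f'(\cdot-m),m+m')$. We view $f(i)$ as a lamp on the
segment $[i,i+1]$, which we call the \emph{bond} $i$. We use the generators
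\begin{equation*}
S=\{s_a^{\pm1} : a\in A\},\qquad s_a=(a\delta_0,1).
\end{equation*}
In one step, the lamplighter crosses a bond to the right and adds an
element of $A$ to its lamp, or crosses a bond to the left and subtracts an
element of $A$ from its lamp. For $A=H$, this is a Diestel--Leader
graph~\cite{woess_dl}.

\begin{defn}
The \emph{graph of types} $T$ has vertex set $T_0\cup T_1$, where
$T_\epsilon=H\times\{\epsilon\}$, and an edge from $(h,0)$ to $(h+a,1)$ for
each $h\in H$ and $a\in A$. Let $o=(0,0)$. The \emph{cost} $\ell(\sigma)$
of a type $\sigma\neq o$ is its distance to $o$ in $T$, and $\ell(o)=2$.

In the element $x=(f,m)$, the \emph{type} of the bond $i$ is
\begin{equation*}
\sigma_i(x)=(f(i),1_{m>i}) \text{ if } i\geq0,\qquad
\sigma_i(x)=(-f(i),1_{m\leq i}) \text{ if } i<0.
\end{equation*}
A bond is \emph{active} if it has a type other than $o$, or if it lies
between $0$ and such a bond.
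\end{defn}

The graph $T$ is connected and $d$-regular, and the costs of adjacent types
differ by $1$. The types of the bonds determine $x$, and those in $T_1$ are
carried by the bonds between $0$ and $m$. Crossing a bond moves its type to
any one of its $d$ neighbors in $T$, and leaves the other types unchanged.
This description is symmetric under the reflection of $\Z$.

\begin{lem}
\label{lem:length}
One has $\abs{x}=\sum_{i\text{ active}}\ell(\sigma_i(x))$.
\end{lem}
\begin{proof}
A path from $e$ to $x$ crosses every active bond $i$. These crossings
describe a nonempty path from $o$ to $\sigma_i(x)$ in $T$, so there are at
least $\ell(\sigma_i(x))$ of them. Conversely, choose such a path of length
$\ell(\sigma_i(x))$ for each active bond, and replace this bond with
$\ell(\sigma_i(x))$ parallel copies. The multiplicities are odd exactly
between $0$ and $m$, so the resulting connected multigraph has an Eulerian
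path from $0$ to $m$. Following it, and moving each type along its chosen
path, one reaches $x$.
\end{proof}

The total weights of the two kinds of types are
\begin{equation*}
W_0(\lambda)=\sum_{\sigma\in T_0}\lambda^{-\ell(\sigma)},\qquad
W_1(\lambda)=\sum_{\sigma\in T_1}\lambda^{-\ell(\sigma)}.
\end{equation*}
Every type in $T_0$ has a neighbor of smaller cost, and $W_1\geq
d/\lambda$. Hence,
\begin{equation}
\label{eq:W0W1}
W_0\leq (d/\lambda)W_1\leq W_1^2.
\end{equation}
Sorting the elements by the position of the lamplighter and the number of
active bonds on each side, we get from Lemma~\ref{lem:length}
\begin{equation*}
\sum_x\lambda^{-\abs{x}}=\sum_{m\in\Z}W_1^{\abs{m}}
\Bigl(1+(W_0-\lambda^{-2})\sum_{j\geq0}W_0^j\Bigr)^2.
\end{equation*}
By~\eqref{eq:W0W1}, this is finite if and only if $W_1<1$. Therefore, $\gr$
is the solution of $W_1(\lambda)=1$.

\begin{thm}
\label{thm:criterion}
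Let $1<\lambda<\gr$. Then $\rho<1$ if and only if $W_0<W_1$. In this case,
$\liminf\abs{X_n}/n>0$ almost surely.
\end{thm}
\begin{proof}
Let $\kappa=W_0/W_1$, and assume first that $\kappa\geq1$. Fix a type
$\sigma^*\in T_0$ other than $o$, and an integer $b\geq1$. For
$\abs{m}\leq b$, let $V_m$ be the class of elements in which the
lamplighter is at $m$, the bonds $b$ and $-b-1$ have type $\sigma^*$, and
the bonds beyond them have type $o$. The $2b$ remaining bonds are active,
so
\begin{equation}
\label{eq:classes}
w(V_m)=c_b\kappa^{-\abs{m}},\qquad
c_b=\lambda^{-2\ell(\sigma^*)}W_0^{2b}.
\end{equation}
Let $u$ be the indicator function of $\bigcup_m V_m$. One can only leave
this set from $V_b$ or $V_{-b}$. Hence,
$\boE(u)\leq 2d\lambda c_b\kappa^{-b}$, while
$\norm{u}^2\geq(2b+1)c_b\kappa^{-b}$. Letting $b$ tend to infinity, we get
$\rho=1$.

Assume now that $\kappa<1$. As $\lambda<\gr$, we have $W_1>\max(1,W_0)$.
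Fix $k$ such that $(k+1)\max(1,W_0)^k\leq W_1^k/4$. Given $m\geq0$,
prescribe the types of all the bonds except $m,\dotsc,m+k-1$, compatibly
with a lamplighter at $m$. Let $Q$ be the set of elements with these types
and with the lamplighter at $m$, and let $Q'$ be the analogous set with the
lamplighter at $m+k$. For $m<0$, use instead the $k$ bonds to the left of
$m$ and the position $m-k$. The sets $Q$ form a partition of $\Gamma$, and
the sets $Q'$ are pairwise disjoint.

Let $c$ be the contribution of the prescribed bonds to the weight $w$,
which is the same in $Q$ and in $Q'$. In $Q'$, the $k$ free bonds are
active, so $w(Q')=cW_1^k$. In $Q$, the active ones among them are the first
$j$ for some $j\leq k$, so $w(Q)\leq c\sum_{j=0}^kW_0^j\leq w(Q')/4$.

Let $u$ be finitely supported, and let $u_Q$ be its $w$-average on $Q'$.
Then
\begin{equation*}
\norm{u}^2\leq 2\sum_Q\sum_{x\in Q}w(x)(u(x)-u_Q)^2+2\sum_Qw(Q)u_Q^2.
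\end{equation*}
The last term is at most $\frac12\sum_Qw(Q')u_Q^2\leq\frac12\norm{u}^2$. In
the first one, bound $(u(x)-u_Q)^2$ by $\sum_{y\in Q'}(u(x)-u(y))^2$. Here,
$x^{-1}y$ belongs to a fixed finite set. We can thus join $x$ to $y$ by a
path of bounded length, along which $w$ varies by a bounded factor, and
each edge is used by a bounded number of these paths. By the
Cauchy--Schwarz inequality, the first term is at most $C\boE(u)$. This
proves that $\norm{u}^2\leq2C\boE(u)$, i.e., $\rho<1$. The last assertion
follows from~\eqref{eq:rho_speed}.
\end{proof}

\section{Probabilistic interpretation}
\label{sec:trap}

In this section, we show that the classes $V_m$ used in the proof of
Theorem~\ref{thm:criterion} form traps that the walk does not avoid.

Average the jump rates over each class $V_m$, with respect to $w$. Inside
$[-b,b]$, one gets a walk that moves away from $0$ at rate $\gamma/W_0$ and
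towards $0$ at rate $\gamma/W_1$, where $\gamma$ is the sum of
$\lambda^{-\min(\ell(\sigma),\ell(\sigma'))}$ over the edges
$\{\sigma,\sigma'\}$ of $T$. When $W_0>W_1$, this walk drifts towards $0$,
and it needs a time of order $\kappa^b$ to reach $\pm b$. The mechanism is
a parity effect. A bond between $0$ and the lamplighter is crossed an odd
number of times by a geodesic, and a bond beyond the lamplighter an even
number of times. If a typical lamp requires three crossings in the first
case but two in the second, then walking back over old lamps tends to bring
the element closer to $e$.

The true walk does not project to the averaged one, and the equality
$\rho=1$ does not by itself say anything about the speed. Nevertheless, the
averaged walk gives the right prediction.

\begin{thm}
\label{thm:trap}
Let $\lambda>1$, and assume that $\kappa=W_0/W_1>1$. Then $\lambda<\gr$,
and almost surely
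\begin{equation*}
\limsup_{n\to\infty}\frac{\abs{X_n}}{\log n}
\leq\frac{2\max\ell}{\log\kappa}.
\end{equation*}
The same bound holds for $\abs{X(t)}/\log t$.
\end{thm}

We will compare the times spent by the lamplighter at successive sites, as
in T\'oth's Ray--Knight analysis of self-interacting walks~\cite{toth},
using independent clocks in the manner of Rubin's
construction~\cite{davis}.

Fix $\theta\in(1,\kappa)$. Let $Y$ be the continuous time chain on $T$ that
jumps to each neighbor at rate $\lambda$ if the cost decreases, and at rate
$1$ otherwise. It is irreducible, and reversible for $\lambda^{-\ell}$, so
its stationary probability gives mass $1/(1+\kappa)$ to $T_1$. We claim
that, for any starting point and any $s\geq1$,
\begin{equation}
\label{eq:occupation}
\Pbb(Y\text{ spends time $s$ in $T_1$ before spending time $\theta s$ in
$T_0$})\leq C/s.
\end{equation}
Indeed, on this event, $Y$ spends a time at least $s$ in $T_1$ during
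$[0,(1+\theta)s]$. As $T$ is finite, this occupation time has mean
$s(1+\theta)/(1+\kappa)+O(1)$ and variance $O(s)$. The claim follows from
Chebyshev's inequality.

\begin{lem}
\label{lem:trap}
There exists $p>0$ with the following property. Let $b\geq1$, and start the
continuous time walk from an element $x$ in which the lamplighter is at $b$
and $\sigma_b(x)\neq o$. With probability at least $p$, the lamplighter
does not visit $b+1$ before time $\theta^b$.
\end{lem}
\begin{proof}
Let $\tau\leq\infty$ be the time of the first visit to $b+1$. Before
$\tau$, the bonds $i\geq b$ keep their types, so the bonds $0,\dotsc,b-1$
remain active. By Lemma~\ref{lem:length}, the type of each of the latter
bonds jumps with the rates of $Y$ while the lamplighter is at one of its
endpoints. The bond $b$ is crossed from $b$ at a constant rate
$r\leq d\lambda$. Finally, the rates for the negative bonds do not depend
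on the types of the other bonds.

We can therefore construct the walk up to time $\tau$ from independent
ingredients: copies $Y_0,\dotsc,Y_{b-1}$ of $Y$ started from the types
$\sigma_i(x)$, an exponential variable $\xi$ of rate $r$, and some
additional randomness for the negative bonds. The clock of $Y_i$ only runs
when the lamplighter is at $i$ or $i+1$, and each jump of $Y_i$ moves the
lamplighter across the bond $i$. The time $\tau$ occurs when the total time
spent at $b$ reaches $\xi$.

Choose $s\geq1$ with $\sum_{j\geq0}C/(s\theta^j)\leq1/2$.
By~\eqref{eq:occupation} and independence, the following event has
probability at least $p=e^{-d\lambda s}/2$: one has $\xi\geq s$ and, for
each $0\leq j<b$, the chain $Y_{b-1-j}$ spends time $s\theta^{j+1}$ in
$T_0$ before spending time $s\theta^j$ in $T_1$.

Suppose that this event holds and that $\tau<\infty$. Let $L_i$ be the time
spent at $i$ before $\tau$. By time $\tau$, the chain $Y_i$ has spent time
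$L_i$ in $T_0$ and time $L_{i+1}$ in $T_1$. As $L_b=\xi\geq s$, it follows
by induction that $L_{b-j}\geq s\theta^j$ for $0\leq j\leq b$. Hence,
$\tau\geq L_0\geq\theta^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
By~\eqref{eq:W0W1}, $W_0>W_1$ implies $W_1>1$, i.e., $\lambda<\gr$.

Let $\tau_b$ be the first time at which the lamplighter of $X(t)$ is at
$b\geq1$. At this time, the bond $b$ has type $o$. With probability at
least $(2d\lambda)^{-2}$, the next two jumps are by $s_a$ and
$s_{a'}^{-1}$ with $a\neq a'$, and then Lemma~\ref{lem:trap} applies. Thus,
on $\{\tau_b<\infty\}$ and conditionally on the past, one has
$\tau_{b+2}-\tau_b\geq\theta^b$ with probability at least
$p'=(2d\lambda)^{-2}p$. Applying this at the sites
$b-2k,b-2k+2,\dotsc,b-2$, we get
\begin{equation*}
\Pbb(\tau_b<\theta^{b-2k})\leq(1-p')^k\qquad\text{for } b>2k.
\end{equation*}
Take $k=\lfloor\sqrt b\rfloor$. By the Borel--Cantelli lemma, almost surely
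$\tau_b\geq\theta^{b-2\sqrt b}$ for all large $b$. The same holds on the
negative side by symmetry. Hence, at most $(2+o(1))\log t/\log\theta$ bonds
have been crossed by time $t$. Only these bonds can be active, and the
bound on $\abs{X(t)}$ follows from Lemma~\ref{lem:length} by letting
$\theta$ tend to $\kappa$. Since the total jump rate is at least
$2d\geq4$, the $n$-th jump occurs before time $n$ for all large $n$. This
gives the bound on $\abs{X_n}$.
\end{proof}

\begin{rmk}
The order $\log n$ is optimal. From any point, the lamplighter makes $k$
consecutive steps away from $0$ with probability at least
$(2\lambda)^{-k}$. It follows that almost surely
$\max_{j\leq n}\abs{X_j}\geq c\log n$ for all large $n$, whenever
$c<1/\log(2\lambda)$.
\end{rmk}

\section{Application to lamplighter groups}
\label{sec:applications}

\subsection{Difference sets}

Assume that $A-A=H$. Then all types in $T_0$ have cost $2$. In $T_1$, there
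are $d$ types of cost $1$, and the others have cost $3$. Hence,
\begin{gather*}
W_0=\abs{H}\lambda^{-2},\qquad W_1=d\lambda^{-1}+(\abs{H}-d)\lambda^{-3},\\
\lambda^3(W_0-W_1)=(\lambda-1)(\abs{H}-d-d\lambda).
\end{gather*}
By Theorems~\ref{thm:criterion} and~\ref{thm:trap}, the escape is
logarithmic for $1<\lambda<\lambda_*$ and linear for
$\max(1,\lambda_*)<\lambda<\gr$, where
\begin{equation*}
\lambda_*=\abs{H}/d-1.
\end{equation*}
Take $H=\Z/7$ and $A=\{0,1,3\}$. Then $\lambda_*=4/3$, and $\gr$ is the
real root of $\lambda^3=3\lambda^2+4$. This proves Theorem~\ref{thm:zero}.

\begin{prop}
There are Cayley graphs with arbitrarily large growth rate on which
$\abs{X_n}=O(\log n)$ almost surely, for every $\lambda\in(1,\gr-3)$.
\end{prop}
\begin{proof}
By a theorem of Singer~\cite{singer}, if $d-1$ is a prime power, then the
cyclic group $H$ of order $d^2-d+1$ has a subset $A$ of cardinality $d$
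with $A-A=H$. In this case, $\lambda_*=d-2+1/d$. Moreover,
$W_1(d)>1>W_1(d+1)$, so that $d<\gr<d+1$.
\end{proof}

We will always generate a direct product with the union of the generating
sets of its factors. Lengths then add up. Therefore, the growth rate is the
larger of the two growth rates, and the continuous time walk is a pair of
independent biased walks.

\begin{prop}
The nonamenable group $\Fbb_2\times((\Z/31)\wr\Z)$ has a Cayley graph with
$\gr>6$ on which $\abs{X_n}=O(\log n)$ almost surely, for every
$\lambda\in(3,25/6)$.
\end{prop}
\begin{proof}
Use Singer's set for $d=6$, for which $\lambda_*=25/6$.
Theorem~\ref{thm:trap} applies to the second factor. In $\Fbb_2$, an
excursion from $e$ reaches distance $k$ with probability
$O((3/\lambda)^k)$, and there are $O(t)$ excursions before time $t$. Thus,
the first coordinate also has length $O(\log t)$. One returns to discrete
time as in the proof of Theorem~\ref{thm:trap}.
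\end{proof}

\subsection{Several transitions}

When $T$ has larger diameter, $W_0-W_1$ can change sign many times.

\begin{prop}
For any $j\geq2$, there are a Cayley graph and biases
$\gr>\lambda_1>\dotsb>\lambda_j>1$ such that the walk with bias $\lambda_k$
satisfies almost surely $\liminf\abs{X_n}/n>0$ if $k$ is odd, and
$\abs{X_n}=O(\log n)$ if $k$ is even.
\end{prop}
\begin{proof}
Let $H=\prod_{c=1}^j(\Z/M)^c$, with $M$ large. For $h\in H$, let $\nu(h)$
be the largest number of nonzero coordinates of $h$ in one of the $j$
factors, and let $A=\{\nu\leq1\}$. The cost of $(h,\epsilon)$ is the
smallest $l\geq\max(1,\nu(h))$ with the parity of $\epsilon$. Hence, costs
are at most $j+1$. For $1\leq l\leq j+1$, the number of types of cost $l$
is comparable to $M^{e_l}$, where $e_l=\sum_{c=1}^j\min(l,c)$, with
constants depending only on $j$.

Take $\lambda_k=M^{j-k+1/2}$. As $e_l-e_{l-1}=j-l+1$, the quantity
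$M^{e_l}\lambda_k^{-l}$ is largest for $l=k$, by a factor at least
$\sqrt M$. For large $M$, it follows that $W_0>W_1$ if $k$ is even, and
$W_0<W_1$ if $k$ is odd. Moreover, $W_1\geq d/\lambda_k>1$ since $d$ is
comparable to $M^j$. We conclude with Theorems~\ref{thm:criterion}
and~\ref{thm:trap}.
\end{proof}

\subsection{A walk without speed}

We now prove Theorem~\ref{thm:nospeed}. In a product, the two factors share
the steps of the discrete time walk in proportion to their jump rates. It
is therefore enough to combine $\Fbb_2$ with a factor that stays close to
$e$, but whose average jump rate keeps oscillating.

Let $\Lambda=(\Z/2)\wr\Z$, with the five generators $s_0^{\pm1}$,
$s_1^{\pm1}$ and $(\delta_0,0)$. The last one switches the lamp on the bond
to the right of the lamplighter, and breaks the symmetry between left and
right. We take $\lambda=2$ from now on.

For $x=(f,m)$, let $m_+=\max(m,0)$ and $m_-=\max(-m,0)$. Let $j_+$ be the
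number of bonds from the site $m_+$ to the last lit bond on its right, this
bond included, with $j_+=0$ if there is none. Define $j_-$ in the same way
to the left of $-m_-$. Then
\begin{equation}
\label{eq:length2}
\abs{x}=m_++m_-+\max(2j_+-1,0)+2j_-.
\end{equation}
Indeed, the bonds between $0$ and $m$ have to be crossed once. Those
counted by $j_\pm$ have to be crossed twice, except for the rightmost one,
for which a single switch suffices. Nothing else is needed, since a lamp
can be set freely when its bond is crossed.

For the levels $m_\pm$ and the types $j_\pm$, no averaging is necessary.
By~\eqref{eq:length2}, the pairs $Z^\pm=(m_\pm,j_\pm)$ form a Markov chain
$Z=(Z^+,Z^-)$. The component $Z^+$ only moves when $m_-=0$, and $Z^-$ only
moves when $m_+=0$. The jumps from $(m,j)$ are as follows, with their rates
in brackets.
\begin{equation*}
\begin{array}{ll|l}
Z^+, & j=0 & (m+1,0)\,[2],\ (m-1,0)\,[2],\ (m-1,1)\,[1],\ (m,1)\,[1]\\
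Z^+, & j=1 & (m+1,0)\,[2],\ (m-1,2)\,[2],\ (m,0)\,[2]\\
Z^+, & j\geq2 & (m+1,j-1)\,[4],\ (m-1,j+1)\,[2],\ (m,j)\,[1]\\ \hline
Z^-, & j=0 & (m+1,0)\,[2],\ (m-1,0)\,[2],\ (m-1,1)\,[1],\ (m,0)\,[1]\\
Z^-, & j\geq1 & (m+1,j-1)\,[4],\ (m-1,j+1)\,[2],\ (m,j)\,[1]
\end{array}
\end{equation*}
The last jump in each line is the switch. When $m=0$, the jumps to level
$-1$ are removed, and so is the switch in $Z^-$. These two tables define
reversible chains on their own, with measures
\begin{equation*}
w_+(m,j)=2^{-j},\qquad w_-(m,0)=1,\qquad w_-(m,j)=2^{-j-1}\ (j\geq1).
\end{equation*}
The image of $w$ is the product $w_+w_-$, restricted to $m_+m_-=0$. In
particular, the spheres of $\Lambda$ have $w$-measure bounded above and
below, so $\Lambda$ has growth rate $2$.

Let $\Theta_+(t)$, $\Theta_-(t)$ and $\Theta_0(t)$ be the times spent by
the lamplighter before time $t$ at positive sites, at negative sites and at
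$0$. The next lemma is a weak form of L\'evy's arcsine law.

\begin{lem}
\label{lem:arcsine}
Almost surely, $\Theta_0(t)=o(t)$ and
$\limsup\Theta_+(t)/t=\limsup\Theta_-(t)/t=1$.
\end{lem}
\begin{proof}
Consider any of the three chains $Z^+$, $Z^-$ and $Z$, with its Dirichlet
form $\boE$, its norm, and its generator $\boL$. The origin $0$ has mass
$1$. Let $q$ be the rate at which the chain leaves it, and let $\tau$ be
the time of the first return. The resolvent
$\int_0^\infty e^{-\epsilon t}\Pbb(\text{the chain is at $0$ at time }t)\,dt$
equals $1/((\epsilon+q)(1-\Ebb e^{-\epsilon\tau}))$ by renewal. It also
equals $\langle(\epsilon-\boL)^{-1}\delta_0,\delta_0\rangle$. Hence,
\begin{equation*}
(\epsilon+q)(1-\Ebb e^{-\epsilon\tau})
=\inf\{\boE(u)+\epsilon\norm{u}^2 : u(0)=1\}.
\end{equation*}
Let $\epsilon\leq1$. Each level has bounded mass and the rates are bounded.
The function $u=\max(1-\sqrt\epsilon\abs{m},0)$, which only depends on the
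level, shows that the infimum is at most $C\sqrt\epsilon$. Conversely, the
states of type $0$ with levels $0,\dotsc,\lceil\epsilon^{-1/2}\rceil$ form
a path, with masses $1$ and conductances $2$. Either $u\geq1/2$ on this
path, or $u$ drops from $1$ to less than $1/2$ along it. In both cases,
$\boE(u)+\epsilon\norm{u}^2\geq c\sqrt\epsilon$. Changing the constants,
with $c\leq1$, we obtain
\begin{equation}
\label{eq:laplace}
c\sqrt\epsilon\leq1-\Ebb e^{-\epsilon\tau}\leq C\sqrt\epsilon.
\end{equation}
In particular, the three chains are recurrent. Their total mass is infinite
while level $0$ has finite mass, so $\Theta_0(t)=o(t)$ almost surely.

Let $\tau^{(N)}$ be the time of the $N$-th return to the origin, and let
$K\geq1$. Using~\eqref{eq:laplace} first with $\epsilon=1/(KN^2)$, and then
with $\sqrt\epsilon=c/(2KN)$, Markov's inequality gives
\begin{equation}
\label{eq:tails}
\begin{split}
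\Pbb(\tau^{(N)}>KN^2)&\leq\frac{1-\Ebb e^{-\epsilon\tau^{(N)}}}{1-e^{-1}}
\leq\frac{2C}{\sqrt K},\\
\Pbb(\tau^{(N)}\leq KN^2)&\leq e^{\epsilon KN^2-cN\sqrt\epsilon}
=e^{-c^2/(4K)}<1.
\end{split}
\end{equation}

One can construct $Z$ from independent copies of $Z^+$ and $Z^-$, by
stopping the clock of each one while the other is away from level $0$. Let
$B_\pm(s)$ be the time that $Z^\pm$ spends away from level $0$ before it
has spent time $s$ at level $0$. These two variables are independent. At
the first time $t$ with $\Theta_0(t)=s$, we have
$\Theta_\pm(t)=B_\pm(s)$ and $t=s+B_+(s)+B_-(s)$.

The time spent at level $0$ during one excursion of $Z^\pm$ from the origin
has a finite mean $\beta_\pm>0$. By the law of large numbers, with
probability tending to $1$ as $s\to\infty$,
\begin{equation*}
\tau^{(\lfloor s/(2\beta_\pm)\rfloor)}-s\leq B_\pm(s)
\leq\tau^{(\lceil2s/\beta_\pm\rceil)}.
\end{equation*}
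By~\eqref{eq:tails}, there is thus $K_0$ with
$\Pbb(B_-(s)\leq K_0s^2)\geq1/2$ for large $s$. Moreover, for any $K$, the
probability that $B_+(s)\geq Ks^2$ is bounded from below for large $s$. By
independence, both events occur with probability bounded from below. With
positive probability, they occur for infinitely many integers $s$, and then
$\limsup\Theta_+(t)/t\geq K/(K+K_0)$.

This $\limsup$ is unchanged if one permutes finitely many excursions of $Z$
from the origin. It is therefore almost surely constant, by the
Hewitt--Savage zero-one law. As $K$ is arbitrary, it is equal to $1$. The
argument for $\Theta_-$ is the same.
\end{proof}

\begin{lem}
\label{lem:jumps}
Almost surely, the walk on $\Lambda$ satisfies $\abs{X(t)}=o(t)$, and its
number of jumps before time $t$ is
$\frac{25}{4}\Theta_+(t)+\frac{19}{3}\Theta_-(t)+o(t)$.
\end{lem}
\begin{proof}
The Carne--Varopoulos inequality~\cite{carne} states that a discrete time
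chain with reversible measure $\pi$ goes from $z$ to $z'$ in $n$ steps with
probability at most $2(\pi(z')/\pi(z))^{1/2}e^{-d(z,z')^2/(2n)}$, where $d$
is the graph distance. Apply it to the successive positions of $Z$. Their
reversible measure is bounded, only $O(n^3)$ states can be reached in $n$
steps, and the length~\eqref{eq:length2} changes by at most $1$ at each
step. Hence, $\Pbb(\abs{X_n}\geq n^{2/3})\leq Cn^3e^{-n^{1/3}/2}$, which is
summable. As the rates are bounded, $\abs{X(t)}=o(t)$.

Let $\phi=m_+/2+j_+/8+m_-/3$. When $m_+\geq1$, the total rate $R$ is equal
to $6$, $6$, $7$ on the first three lines of the table, while $\boL\phi$ is
equal to $-1/4$, $-1/4$, $3/4$. When $m_-\geq1$, $R$ is equal to $6$, $7$
on the last two lines, while $\boL\phi$ is equal to $-1/3$, $2/3$. Thus,
\begin{equation*}
R-\boL\phi=25/4 \text{ if } m>0,\qquad R-\boL\phi=19/3 \text{ if } m<0,
\end{equation*}
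and $R-\boL\phi$ is bounded for $m=0$. The number of jumps minus
$\int_0^tR(X(s))\,ds$ is a martingale with bounded jumps occurring at
bounded rate, so it is almost surely $o(t)$. The same goes for
$\phi(X(t))-\int_0^t\boL\phi(X(s))\,ds$. As $0\leq\phi(x)\leq\abs{x}$ and
$\Theta_0(t)=o(t)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nospeed}]
The group $\Fbb_2\times\Lambda$ has $4+5$ generators, and growth rate
$\max(3,2)=3$. The first coordinate of the continuous time walk is
transient. Away from $e$, its length increases at rate $3$ and decreases at
rate $2$. By time $t$, it has therefore length $t+o(t)$, and it has made
$5t+o(t)$ jumps. By Lemma~\ref{lem:jumps}, if $n$ is the total number of
jumps before time $t$,
\begin{equation*}
\frac{\abs{X_n}}{n}
=\frac{t+o(t)}{5t+\frac{25}{4}\Theta_+(t)+\frac{19}{3}\Theta_-(t)+o(t)}.
\end{equation*}
By Lemma~\ref{lem:arcsine}, the upper and lower limits of this ratio are
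$1/(5+25/4)=4/45$ and $1/(5+19/3)=3/34$.
\end{proof}

\begin{rmk}
In the graphs of Theorem~\ref{thm:criterion}, the escape is always linear
for $d<\lambda<\gr$, by~\eqref{eq:W0W1}. We do not know whether there is a
Cayley graph of exponential growth on which the speed vanishes on the whole
interval $(1,\gr)$, nor whether the speed can fail to exist for an interval
of biases.
\end{rmk}

\end{document}
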